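\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{lemma}[assumption]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[assumption]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Parabolic equations with linear growth\\ in arbitrary time dependent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Cauchy--Dirichlet problem for the total variation flow, the parabolic minimal surface equation, and every equation $u_t\in\dv A(\nabla u)$ with a bounded maximal monotone flux is well posed, in the sense of Perron, in every bounded open subset of spacetime. The solution satisfies entropy inequalities up to the boundary, and these determine it when the boundary is continuous. The construction rests on a minimum principle for the $L^1$ norm of the residual, valid for every $L^1$-contractive evolution in every open set.
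\end{abstract}

\noindent{\bf Keywords:} Noncylindrical domains, Total variation flow, Entropy solutions, Perron's method, Accretive operators.

\noindent{\bf AMS subject classification:} 35K55, 35K20, 35K67, 35R37, 47H06.

\tableofcontents

\section{Introduction}

Diffusion in a region that moves, grows or splits appears in many models from biology and fluid mechanics \cite{KK}, and its variational theory goes back to Lions \cite{L57}. The basic question is how much one must know about the motion of the region for the Cauchy--Dirichlet problem to have exactly one solution.

For equations of $p$-Laplace type with $p>1$, the hypotheses on the motion have been weakened step by step. Paronetto \cite{Pa} treats sections that are regular deformations of each other. Calvo, Novaga and Orlandi \cite{CNO} obtain existence by time slicing in Lipschitz subsets of spacetime, where the sections may jump, and uniqueness under Paronetto's hypothesis. Variational solutions exist whenever the boundary has measure zero \cite{BDSS,SSSS}. Recently Avelin and Parviainen \cite{AP} proved that, for the $p$-Laplacian with $p>1$ and continuous data, the upper and lower Perron solutions agree in every bounded open set.

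None of these results covers operators with linear growth, such as
\begin{equation}\label{models}
u_t=\dv\frac{Du}{|Du|},\qquad u_t=\dv\frac{Du}{\sqrt{1+|Du|^2}}.
\end{equation}
These equations are well understood in cylinders \cite{LT,ABCM,ACM,BDS}. In moving domains they are left open in \cite{CNO}, which refers to \cite{BDF} for results in one dimension. We know of no well-posedness theorem in higher dimension, even for smooth domains. The energy space is not reflexive, and the boundary values need not be attained. Moreover, the two formulations used in cylinders both lose uniqueness when the boundary moves at constant speed (Remark \ref{examples}).

\smallskip

In this paper we solve the problem with no hypothesis on the motion. In every bounded open set, exactly one function lies above all subsolutions and below all supersolutions (Theorem \ref{main}). This function satisfies entropy inequalities which encode the equation and the boundary condition. If the boundary is locally a continuous graph in some direction of spacetime, it is the only function that does so, and the solutions on the sliced domains of \cite{CNO} converge to it (Theorem \ref{unique}). Infinitely many jumps and changes of topology are allowed. The flux need not be coercive, single valued, or a gradient.

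The construction comes from a general fact (Theorem \ref{principle}). Consider any evolution that contracts the $L^1$ distance, and minimize a weighted $L^1$ norm of the residual among the functions that agree with the boundary datum near the boundary and outside the domain. Then all minimizing sequences converge to one limit, which solves the equation in the domain. This plays the role of Dirichlet's principle. It needs no compactness, and it also applies to the porous medium equation and to nonlocal operators, two further extensions suggested in \cite{CNO}, as well as to scalar conservation laws.

Several of our tools are borrowed. Imposing Dirichlet conditions by absorption is classical for linear semigroups \cite{AB}. Lavery \cite{La} and Guermond and Popov \cite{GP} found that minimizing an $L^1$ residual selects the correct solution of some first order problems in one dimension. Removing two obstacles in different orders to produce upper and lower Perron functions is also the scheme of \cite{AP}; there the two limits are identified by an energy estimate, which we replace by Lemma \ref{key}. Our boundary inequalities are modelled on those for conservation laws \cite{Ot,Ca,ACW}, with affine functions in place of Kruzhkov's constants. The comparison proof combines Perthame's kinetic method \cite{Pe}, Carrillo's separate treatment of high and low levels at the boundary \cite{Ca}, and a convex description of monotone graphs in the spirit of \cite{Fi}.

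\paragraph{Possible extensions.}
In Theorems \ref{main} and \ref{unique} the flux depends only on the gradient. Theorem \ref{principle} has no such restriction, but for other equations we do not claim that the solution it selects is the only weak solution. Systems are not treated, since they generally do not contract the $L^1$ distance.

\section{Standing assumptions and main results}

We write $y=(t,x)$, and $\nabla$ and $\dv$ act on $x$. The problem is
\begin{equation}\label{problem}
\begin{cases}
u_t=\dv z,\quad z\in A(\nabla u)&\text{in }\Om,\\
u(0,\cdot)=u_0&\text{in }\Omega(0),\\
u=\psi&\text{on }\Gamma .
\end{cases}
\end{equation}

\begin{assumption}\label{a1}
The set $\Om$ is bounded and relatively open in $[0,T]\times\R^d$. Its relative boundary is $\Gamma$, and $\Omega(t):=\{x:(t,x)\in\Om\}$. The data satisfy $u_0\in L^\infty(\Omega(0))$ and $\psi\in C(\Gamma)$.
\end{assumption}

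\begin{assumption}\label{a2}
The graph $A\subset\R^d\times\R^d$ is maximal monotone, $(0,0)\in A$, and $L:=\sup\{|\zeta|:(\xi,\zeta)\in A\}<\infty$.
\end{assumption}

The condition $(0,0)\in A$ is a normalization, since a constant may be subtracted from the flux. Thus $A=\partial F$ is covered for every convex Lipschitz $F$, and in particular so are both equations in \eqref{models}.

Let $\sgn^\pm s:=\pm1$ if $\pm s>0$, and $\sgn^\pm s:=0$ otherwise. Put $s^\pm:=s\sgn^\pm s\ge0$. A \emph{test triple} $(\ell,\zeta,\phi)$ consists of an affine function $\ell(x)=\kappa+\xi\cdot x$, a vector $\zeta\in A(\xi)$, and a function $0\le\phi\in C_c^\infty([0,T)\times\R^d)$. For bounded $u$ and $z$ we set
\[
\mathcal E^\pm(\ell,\zeta,\phi):=\int_{\Om}\big[(u-\ell)^\pm\phi_t-\sgn^\pm(u-\ell)\,(z-\zeta)\cdot\nabla\phi\big]dy
+\int_{\Omega(0)}(u_0-\ell)^\pm\phi(0)\,dx .
\]

\begin{definition}\label{entropy}
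A function $u\in L^\infty(\Om)$ is an entropy solution of \eqref{problem} if there is a measurable field $z$ with $|z|\le L$ such that, for both signs, $\mathcal E^\pm(\ell,\zeta,\phi)\ge0$ for every test triple with
\[
\pm(\ell-\psi)>0\quad\text{on }\Gamma\cap\supp\phi .
\]
\end{definition}

Remarks \ref{interior} and \ref{boundary} explain what this means in classical terms. Next we introduce the Perron classes.

\begin{definition}\label{perron}
A function $u\in L^\infty(\Om)$ is a lower function if
\begin{enumerate}
\item for some bounded field $z$, one has $\mathcal E^+(\ell,\zeta,\phi)\ge0$ for every test triple with $\Gamma\cap\supp\phi=\emptyset$;
\item $\operatorname{ess\,lim\,sup}_{\Om\ni y\to y_0}u(y)\le\psi(y_0)$ for every $y_0\in\Gamma$.
\end{enumerate}
Upper functions are defined in the same way, with $\mathcal E^-$ and $\operatorname{ess\,lim\,inf}u\ge\psi$.
\end{definition}

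\begin{theorem}\label{main}
Under Assumptions \ref{a1} and \ref{a2} there is exactly one $u\in L^\infty(\Om)$ such that $w\le u\le W$ a.e.\ for every lower function $w$ and every upper function $W$. It is an entropy solution of \eqref{problem}. If $\bar u$ corresponds to the data $\bar u_0,\bar\psi$, then
\begin{equation}\label{sup}
\|u-\bar u\|_\infty\le\max\{\|u_0-\bar u_0\|_\infty,\|\psi-\bar\psi\|_\infty\},
\end{equation}
and, if $\psi\le\bar\psi$,
\begin{equation}\label{contr}
\int_{\Omega(t)}(u-\bar u)^+dx\le\int_{\Omega(0)}(u_0-\bar u_0)^+dx\quad\text{for a.e. }t.
\end{equation}
\end{theorem}

We call $u$ the \emph{Perron solution}. To characterize it by Definition \ref{entropy} alone, some condition on the domain is necessary (Remark \ref{slit}).

\begin{assumption}\label{a3}
For each $y_0=(t_0,x_0)\in\Gamma$ with $0<t_0<T$ there are a neighborhood $U$ of $y_0$ and a vector $e\in\R^{1+d}$ such that $y+he\in\Om$ for all $y\in(\Om\cup\Gamma)\cap U$ and $0<h<1$.
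\end{assumption}

This holds if $\Om$ is locally the region on one side of a continuous graph. It therefore holds for all the Lipschitz domains of \cite{CNO}.

\begin{theorem}\label{unique}
Under Assumptions \ref{a1}, \ref{a2} and \ref{a3}, the Perron solution $u$ is the only entropy solution of \eqref{problem}.

Moreover, extend $\psi$ continuously to $[0,T]\times\R^d$, and extend $u_0$ by $\psi(0,\cdot)$. Let $\Om_n$ be relatively open sets such that $\sup_{y\in\Om_n}\dist(y,\Om)\to0$ and each compact subset of $\Om$ lies in $\Om_n$ for large $n$. Then the Perron solutions in $\Om_n$, extended by $\psi$, converge to $u$ in $L^1(\Om)$.
\end{theorem}

The second statement applies to the relative interiors of the sliced domains $\bigcup_i[t_i,t_{i+1}]\times\Omega(t_i)$, along any sequence of partitions whose mesh tends to zero.

We turn to the minimum principle. Let $X$ be a Riemannian manifold, for instance an open subset of $\R^d$ or a flat torus, and let $Q:=[0,T]\times X$. For $w,h\in L^1(X)$ put
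\[
[w,h]:=\int_{\{w\ne0\}}h\sgn w\,dx+\int_{\{w=0\}}|h|\,dx .
\]

\begin{definition}
A contractive evolution is a map $S:L^1(X)\times L^1(Q)\to C([0,T];L^1(X))$ such that $v=S(v_0,g)$ and $\bar v=S(\bar v_0,\bar g)$ always satisfy $v(0)=v_0$ and
\begin{equation}\label{benilan}
\|v(t)-\bar v(t)\|_1\le\|v_0-\bar v_0\|_1+\int_0^t[v-\bar v,g-\bar g]\,ds,\qquad 0\le t\le T.
\end{equation}
\end{definition}

If $\mathcal A$ is $m$-accretive and densely defined in $L^1(X)$, the mild solutions of $v_t+\mathcal Av\ni g$ define such a map, by the theorems of Crandall--Liggett and B\'enilan \cite[Ch.~4]{Ba}. Classical examples are the porous medium equation, the $p$-Laplacian, the fractional Laplacian and scalar conservation laws.

Let $\|g\|_*:=\int_Q(T-t)|g|\,dy$. Given $u_0\in L^1(X)$, the \emph{residual} of $v\in L^1(Q)$ is
\[
\mathcal R(v):=\inf\Big\{\liminf_{n\to\infty}\big(T\|v_{0,n}-u_0\|_1+\|g_n\|_*\big):\ S(v_{0,n},g_n)\to v\text{ in }L^1(Q)\Big\}.
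\]
This is the relaxation of $T\|v(0)-u_0\|_1+\|v_t+\mathcal Av\|_*$.

\begin{theorem}\label{principle}
Let $S$ be a contractive evolution, $\Om\subset Q$ any relatively open set, $u_0\in L^1(X)$ and $\psi\in L^1(Q)$. Let $\mathcal V$ be the set of those $v\in L^1(Q)$ which equal $\psi$ a.e.\ outside a compact subset of $\Om$, and assume that $I:=\inf_{\mathcal V}\mathcal R<\infty$. Then there is exactly one $u\in L^1(Q)$ such that
\begin{equation}\label{sharp}
\|v-u\|_{L^1(Q)}\le\mathcal R(v)-I\qquad\text{for all }v\in\mathcal V .
\end{equation}
It equals $\psi$ a.e.\ outside $\Om$. It solves the equation in $\Om$ in the sense that $u=\lim S(u_0,g_n)$ in $L^1(Q)$, where $g_n$ vanishes on any given compact subset of $\Om$ for large $n$. For fixed $\psi$, one has $\|u(t)-\bar u(t)\|_1\le\|u_0-\bar u_0\|_1$ for a.e.\ $t$.
\end{theorem}

The hypothesis $I<\infty$ holds for all $\Om$ and $u_0$ if $\psi$ lies in the range of $S$. In the examples above this includes $\psi=0$.

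\section{Construction of approximate solutions}\label{approx}

In this section $S,\Om,u_0,\psi$ are as in Theorem \ref{principle}. The finiteness of $I$ is not assumed until it is needed.

\subsection{The penalized problem}

For a pair $a=(a_1,a_2)$ of nonnegative functions in $L^\infty(Q)$ we set
\[
\beta_a(v):=a_1(v-\psi)^+-a_2(v-\psi)^- .
\]
This is nondecreasing and Lipschitz in $v$. By \eqref{benilan}, the map $v\mapsto S(u_0,-\beta_a(v))$ is a strict contraction for the norm $\sup_te^{-\lambda t}\|v(t)\|_1$ when $\lambda$ is large. Let $u_a$ be its fixed point, and let
\[
M_a:=\|\beta_a(u_a)\|_*
\]
be the weighted mass absorbed by the penalty. This one number controls the dependence of $u_a$ on $a$.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(i)] If $a\le b$ componentwise, then $\|u_a-u_b\|_{L^1(Q)}\le M_b-M_a$.
\item[(ii)] If $v\in L^1(Q)$ and $\beta_a(v)=0$, then $\|u_a-v\|_{L^1(Q)}\le\mathcal R(v)-M_a$.
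\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=S(v_0,g)$. The difference of the sources of $v$ and $u_a$ is
\[
g+\beta_a(u_a)=\big(g+\beta_a(v)\big)-\big(\beta_a(v)-\beta_a(u_a)\big).
\]
The last difference has the sign of $v-u_a$ and vanishes where $v=u_a$. Hence, at a.e.\ time,
\begin{align*}
[v-u_a,g+\beta_a(u_a)]&\le\|g+\beta_a(v)\|_1-\|\beta_a(v)-\beta_a(u_a)\|_1\\
&\le\|g+\beta_a(v)\|_1+\|\beta_a(v)\|_1-\|\beta_a(u_a)\|_1 .
\end{align*}
We insert this in \eqref{benilan} and integrate over $t\in(0,T)$:
\begin{equation}\label{master}
\|v-u_a\|_{L^1(Q)}+M_a\le T\|v_0-u_0\|_1+\|g+\beta_a(v)\|_*+\|\beta_a(v)\|_* .
\end{equation}
For (i) take $v=u_b$. Then $g+\beta_a(v)=-\beta_{b-a}(u_b)$, and $|\beta_{b-a}|+|\beta_a|=|\beta_b|$, so the right side equals $M_b$. For (ii) apply \eqref{master} to any sequence $v_n=S(v_{0,n},g_n)$ converging to $v$, and note that $\beta_a(v_n)\to0$ in $L^1(Q)$.
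\end{proof}

\subsection{Removing the penalty}

Choose compact sets $K_i$ with union $\Om$, each contained in the relative interior of the next. Put
\[
a(i,j,n):=\big(n\one_{Q\setminus K_i},\,n\one_{Q\setminus K_j}\big).
\]

\begin{lemma}\label{limits}
Suppose that some $v$ with $\mathcal R(v)<\infty$ equals $\psi$ outside $K_1$. Then the limits
\begin{equation}\label{lim}
u_{ij}:=\lim_nu_{a(i,j,n)},\qquad w_i:=\lim_ju_{ij},\qquad W_j:=\lim_iu_{ij},\qquad u:=\lim_iu_{ii}
\end{equation}
exist in $L^1(Q)$, and both $w_i$ and $W_i$ converge to $u$ in $L^1(Q)$. Moreover, $u_{ij},w_i\le\psi$ a.e.\ outside $K_i$, and $u_{ij},W_j\ge\psi$ a.e.\ outside $K_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{key}, $M_{a(i,j,n)}$ increases with $n$ to a limit $M_{ij}\le\mathcal R(v)$, and $u_{a(i,j,n)}$ is a Cauchy sequence. Dividing the bound $M_{a(i,j,n)}\le\mathcal R(v)$ by $n$ gives the stated inequalities for $u_{ij}$. Lemma \ref{key}(i) also gives
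\[
\|u_{ij}-u_{i'j'}\|_{L^1(Q)}\le M_{ij}-M_{i'j'}\qquad\text{for }i\le i',\ j\le j'.
\]
Thus the numbers $M_{ij}\ge0$ are nonincreasing in \emph{both} indices, and the remaining limits exist. With $M_\infty:=\lim_iM_{ii}$ we get $\|u_{ij}-u\|_{L^1(Q)}\le M_{ij}-M_\infty$. Hence $w_i$ and $W_i$ lie within distance $M_{ii}-M_\infty$ of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principle}]
Take $K_1$ so large that Lemma \ref{limits} applies. Then $u_{ii}\in\mathcal V$ and $\mathcal R(u_{ii})\le M_{ii}$, so $I\le M_\infty$. If $v\in\mathcal V$, Lemma \ref{key}(ii) gives $\|u_{ii}-v\|_{L^1(Q)}\le\mathcal R(v)-M_{ii}$ for large $i$. Letting $i\to\infty$ we obtain $I=M_\infty$ and \eqref{sharp}. A function satisfying \eqref{sharp} is the limit of every minimizing sequence, so it is unique and equals $\psi$ outside $\Om$.

For suitable $n_i$ we have $u=\lim_iu_{a(i,i,n_i)}$, and the source of the $i$-th term vanishes on $K_i$. Finally, the finiteness of $\mathcal R(v)$ does not depend on $u_0$. By \eqref{benilan} and the monotonicity of $\beta_a$ we have $\|u_a(t)-\bar u_a(t)\|_1\le\|u_0-\bar u_0\|_1$, and this passes to the limit.
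\end{proof}

\section{Existence of solutions}

From now on Assumptions \ref{a1} and \ref{a2} are in force.

\subsection{Kinetic form of the entropy inequalities}

On vectors $Y=(m,p,q,\rho)\in\R\times\R^d\times\R^d\times\R$ consider the symmetric bilinear form
\[
B(Y,\bar Y):=m\bar\rho+\bar m\rho-q\cdot\bar p-\bar q\cdot p .
\]
Let $\K$ be the closed convex cone generated by the vectors $(\xi\cdot\zeta+s,\xi,\zeta,1)$ with $(\xi,\zeta)\in A$ and $s\ge0$. Let
\[
\C:=\{Y:B(Y,\bar Y)\ge0\text{ for all }\bar Y\in\K\}.
\]
On two generators $B$ equals $(\xi-\bar\xi)\cdot(\zeta-\bar\zeta)+s+\bar s\ge0$, so $\K\subset\C$. The cone $\K$ contains $(1,0,0,0)$ and $(0,0,0,1)$. In particular $m\ge0$ on $\C$.

Put $\Sigma:=[0,T)\times\R^d\times\R$, with points $(y,k)$. To a triple $(u,z,u_0)$ on $\Om$ we associate the functions $\chi^\pm(y,k):=\one_{\Om}(y)\sgn^\pm(u(y)-k)$ and the vector valued functionals
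\begin{align*}
\langle Y^\pm,\Phi\rangle:={}&\iint\chi^\pm\,\big((u-k)\Phi_t-z\cdot\nabla\Phi,\ -\nabla\Phi,\ z\Phi_k,\ \Phi_k\big)\,dy\,dk\\
&+\Big(\int_{\Omega(0)}\int_\R(u_0-k)^\pm\Phi(0,x,k)\,dk\,dx,\ 0,\ 0,\ 0\Big),\qquad\Phi\in C_c^\infty(\Sigma).
\end{align*}
For functions defined on the whole strip $[0,T]\times\R^d$ we use the same formulas, with the strip in place of $\Om$. For $0<t<T$ the components of $Y^\pm$ are the distributions
\[
m=\dv(\chi z)-\partial_t(\chi(u-k)),\qquad p=\nabla\chi,\qquad q=-\partial_k(\chi z),\qquad\rho=-\partial_k\chi,
\]
where $\chi=\chi^\pm$. Since $\partial_k(\chi(u-k))=-\chi$, they satisfy
\begin{equation}\label{kinetic}
\partial_t\chi=\dv q+\partial_km .
\end{equation}

We say that $Y^\pm\in\C$ \emph{on} a relatively open subset of $\Sigma$ if $\langle Y^\pm,\Phi\rangle\in\C$ for all $\Phi\ge0$ supported there, and likewise for $\K$. By partitions of unity these are local properties. We shall use the relatively open sets
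\[
O:=\{(y,k)\in\Sigma:y\notin\Gamma\},\qquad O^\pm_\psi:=O\cup\{(y,k)\in\Sigma:y\in\Gamma,\ \pm(k-\psi(y))>0\}.
\]

\begin{lemma}\label{equiv}
For either sign, the inequalities of Definition \ref{entropy} hold if and only if $Y^\pm\in\C$ on $O^\pm_\psi$. Those with $\Gamma\cap\supp\phi=\emptyset$ hold if and only if $Y^\pm\in\C$ on $O$.
\end{lemma}

\begin{proof}
Let $\ell_\kappa(x)=\kappa+\xi\cdot x$ and $\phi_\kappa(y)=\Phi(y,\ell_\kappa(x))$. The substitution $k=\ell_\kappa(x)$ gives
\[
B\big(\langle Y^\pm,\Phi\rangle,(\xi\cdot\zeta+s,\xi,\zeta,1)\big)
=\int_\R\mathcal E^\pm(\ell_\kappa,\zeta,\phi_\kappa)\,d\kappa+s\int_{\Om}\Phi(y,u(y))\,dy .
\]
So the inequalities imply the cone condition. Conversely, take $s=0$ and $\Phi=\phi(y)\eta_\eps(k-\ell(x))$, with a mollifier $\eta_\eps$ supported in $\pm(0,\eps)$. As $\eps\to0$, the right side tends to $\mathcal E^\pm(\ell,\zeta,\phi)$.
\end{proof}

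The solutions we construct will satisfy the stronger condition with $\K$. This is what allows us to compare them with arbitrary ones.

\subsection{The model problem on a torus}

Fix an open cube of $\R^d$ containing the projection of $\Om\cup\Gamma$, and let $X$ be the torus obtained by identifying its opposite faces. We view functions on $Q=[0,T]\times X$ also as periodic functions on the strip.

\begin{proposition}\label{torus}
There is a contractive evolution $S$ on $X$ which commutes with translations in $x$ and with the addition of constants to $v_0$, and which satisfies $S(0,0)=0$ and
\begin{equation}\label{onesided}
\int_X(v-\bar v)^+(t)\,dx\le\int_X(v_0-\bar v_0)^+dx+\int_0^t\!\!\int_{\{v>\bar v\}}(g-\bar g)\,dx\,ds .
\end{equation}
If $v_0$ and $g$ are bounded, so is $v=S(v_0,g)$, and there is a field $z$ with $|z|\le L$ such that $v_t=\dv z+g$ and the functionals of $(v,z,v_0)$ satisfy
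\begin{equation}\label{source}
Y^\pm+(g\chi^\pm,0,0,0)\in\K\quad\text{on }\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $A_n$ be the Yosida approximation of $A$. It is monotone and Lipschitz, $A_n(0)=0$, and $(\xi-A_n(\xi)/n,A_n(\xi))\in A$ for all $\xi$. By the theory of monotone operators \cite[Ch.~2]{L69}, for data in $L^2$ the problem
\[
\partial_tv_n=\dv z_n+g,\qquad z_n=A_n(\nabla v_n)+\tfrac1n\nabla v_n,\qquad v_n(0)=v_0
\]
has a unique solution $v_n\in L^2(0,T;H^1(X))\cap H^1(0,T;H^{-1}(X))$. Testing the difference of two such equations with $\min\{(v_n-\bar v_n)^+/\eps,1\}$ gives \eqref{onesided} for $v_n,\bar v_n$. Adding an affine function of $t$ to $\bar v_n$, we deduce
\[
\|v_n-\bar v_n\|_\infty\le\|v_0-\bar v_0\|_\infty+T\|g-\bar g\|_\infty .
\]

For smooth data, comparison with translates shows that $\nabla v_n$ is uniformly bounded, and hence so is $z_n$. Mollifying the equation in $x$ at a scale $r<1$ then gives $|v_n(t)-v_n(s)|\le C(r+|t-s|/r)$. So the $v_n$ are equicontinuous. Choose a subsequence along which $v_n$ converges uniformly for a countable, $L^1$-dense set of smooth data. By \eqref{onesided} it converges in $C([0,T];L^1(X))$ for all data in $L^2$, and the limit map extends continuously to data in $L^1$. This defines $S$, which inherits the stated invariances.

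To pass to these limits in \eqref{onesided}, replace $\bar v$ by $\bar v+\delta$, where $\{v=\bar v+\delta\}$ is a null set, and afterwards let $\delta\downarrow0$. Adding \eqref{onesided} to its version with $v$ and $\bar v$ exchanged yields \eqref{benilan}.

Now let the data be bounded. Testing with $v_n$ gives $\int_Q|\nabla v_n|^2\le Cn$. Hence $\nabla v_n/n\to0$ in $L^2$, and a subsequence of $z_n$ converges weakly in $L^2$ to a field $z$ with $|z|\le L$ and $v_t=\dv z+g$. Testing the equation with $\int\chi^\pm_n\Phi\,dk$ and using the chain rule, we find
\[
\langle Y_n^\pm,\Phi\rangle+\Big(\iint g\chi_n^\pm\Phi,0,0,0\Big)
=\int\Phi(y,v_n)\,(z_n\cdot\nabla v_n,\nabla v_n,z_n,1)\,dy .
\]
Put $\zeta_n=A_n(\nabla v_n)$ and $\xi_n=\nabla v_n-\zeta_n/n$. Then $z_n\cdot\nabla v_n\ge\xi_n\cdot\zeta_n$, so $(z_n\cdot\nabla v_n,\xi_n,\zeta_n,1)\in\K$. For $\Phi\ge0$ the right side therefore lies within distance $C_\Phi(L+\|\nabla v_n\|_2)/n$ of $\K$, and this distance tends to zero. The left side converges, because $\chi_n^\pm\to\chi^\pm$ in $L^2_{\rm loc}(\Sigma)$. This proves \eqref{source}.
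\end{proof}

\subsection{Convergence of the approximate solutions}

Extend $\psi$ to a continuous function on $Q$, and extend $u_0$ to $X$ by $\psi(0,\cdot)$. Let $u_a$ be the penalized solutions of Section \ref{approx} for the evolution just constructed.

Consider any two sets of bounded measurable data. If $\psi\le\bar\psi$, then $\beta_a(u_a)\ge\bar\beta_a(\bar u_a)$ on $\{u_a>\bar u_a\}$, so \eqref{onesided} gives
\begin{equation}\label{pen1}
\int_X(u_a-\bar u_a)^+(t)\,dx\le\int_X(u_0-\bar u_0)^+dx .
\end{equation}
Adding constants to the data, we obtain in general
\begin{equation}\label{pen2}
\|u_a-\bar u_a\|_\infty\le\max\{\|u_0-\bar u_0\|_\infty,\|\psi-\bar\psi\|_\infty\}.
\end{equation}
In particular $u_a$ is bounded independently of $a$.

\begin{lemma}\label{cont}
The conclusions of Lemma \ref{limits} hold for every $\psi\in C(Q)$.
\end{lemma}

\begin{proof}
We first show that $\psi$ is a uniform limit of functions in the range of $S$. For this we may assume that $\psi$ is smooth. Let $v$ be the penalized solution with $a=(n,n)$ and initial datum $\psi(0,\cdot)$. Applying \eqref{pen2} to translates gives $|\nabla v|\le\|\nabla\psi\|_\infty$. Let $f$ be the mollification of $v-\psi$ in $x$ at a scale $r<1$. Since $v_t=\dv z-n(v-\psi)$ with $|z|\le L$, we have
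\[
|f_t+nf|\le C/r,\qquad f(0)=0,\qquad|v-\psi-f|\le Cr,
\]
with $C$ independent of $n$ and $r$. Hence $|v-\psi|\le Cr+C/(nr)$, which can be made arbitrarily small.

Given $\delta>0$, choose $\psi'$ in the range of $S$ with $\|\psi'-\psi\|_\infty\le\delta$. Since $\mathcal R(\psi')<\infty$, Lemma \ref{limits} applies to the data $u_0,\psi'$. By \eqref{pen2}, the corresponding penalized solutions satisfy $\|u'_a-u_a\|_\infty\le\delta$ for all $a$. As $\delta$ is arbitrary and $Q$ has finite measure, each sequence in \eqref{lim} is Cauchy for $\psi$ as well, and the other conclusions carry over.
\end{proof}

\subsection{Recovery of the equation and of the boundary conditions}

\begin{proposition}\label{exist}
Restrict the functions $u,w_i,W_j$ of \eqref{lim} to $\Om$. With suitable fields bounded by $L$, and with initial datum $u_0$, the following hold.
\begin{enumerate}
\item[(i)] For $u$ one has $Y^\pm\in\K$ on $O^\pm_\psi$. In particular $u$ is an entropy solution.
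\item[(ii)] Each $w_i$ is a lower function with $Y^+\in\K$ on $O$. Each $W_j$ is an upper function with $Y^-\in\K$ on $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work on the whole strip. Let $a=a(i,j,n)$ and $g=-\beta_a(u_a)$. Then $g\chi^+\le0$ wherever $y\in K_j$ or $k>\psi(y)$, and $g\chi^-\le0$ wherever $y\in K_i$ or $k<\psi(y)$. By \eqref{source}, the functionals $Y^+$ and $Y^-$ of $u_a$ belong to $\K$ on the relative interiors of these respective sets.

Each of $u,w_i,W_j$ is the $L^1$ limit of a bounded sequence of such functions $u_a$, and we may assume that their fields converge weakly-$*$. The functionals then converge. Let
\[
P^\pm:=\{(y,k)\in\Sigma:\ y\in\Om\ \text{ or }\ \pm(k-\psi(y))>0\}.
\]
We obtain $Y^+\in\K$ on $P^+$ for $u$ and $w_i$, and $Y^-\in\K$ on $P^-$ for $u$ and $W_j$. Together with the inequalities of Lemma \ref{limits}, this proves (ii).

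Inside the cube, $u=\psi$ a.e.\ outside $\Om$, and $u_0=\psi(0,\cdot)$ outside $\Omega(0)$. So on the part of $P^\pm$ over the open cube, the functionals of $u$ coincide with those of its restriction to $\Om$. The latter vanish where $y\notin\Om\cup\Gamma$. These two open sets cover $O^\pm_\psi$, and (i) follows from Lemma \ref{equiv}.
\end{proof}

\section{Uniqueness of solutions}

Both uniqueness statements follow from one comparison result.

\begin{proposition}\label{comp}
Let $(u,z,u_0)$ and $(\bar u,\bar z,\bar u_0)$ be bounded triples on $\Om$ with $u_0\le\bar u_0$. Let $Y$ be the functional $Y^+$ of the first, and $\bar Y$ the functional $Y^-$ of the second. Suppose that one of $Y,\bar Y$ belongs to $\K$ and the other to $\C$, in one of the following situations.
\begin{enumerate}
\item[(a)] Both conditions hold on $O$, and $u\le\bar u$ a.e.\ outside a compact subset of $\Om$.
\item[(b)] The condition on $Y$ holds on $O^+_\psi$ and that on $\bar Y$ holds on $O^-_{\bar\psi}$, where $\psi\le\bar\psi$ are continuous, and Assumption \ref{a3} is satisfied.
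\end{enumerate}
Then $u\le\bar u$ a.e.\ in $\Om$.
\end{proposition}

\begin{proof}
Adding an arbitrarily small positive constant to $\bar u,\bar u_0,\bar\psi$, we may assume that $u_0<\bar u_0$, that $\psi<\bar\psi$ in case (b), and that $\{u=\bar u\}$ is a null set. Write $\chi\in\{0,1\}$ and $\bar\chi\in\{-1,0\}$ for the functions associated with $Y$ and $\bar Y$. For smooth $\theta:\R\to[0,1]$ define a distribution on $(0,T)\times\R^d$ by
\[
\langle D_\theta,\phi\rangle:=-\int_{\Om\cap\{u>\bar u\}}\Big[\phi_t\int_{\bar u}^u\theta(k)\,dk-\big(\theta(u)z-\theta(\bar u)\bar z\big)\cdot\nabla\phi\Big]dy .
\]
Our main task is to show that $D_1\le0$.

\smallskip
\emph{Step 1: an identity.} Translate $(\chi,Y)$ and $(\bar\chi,\bar Y)$ in $y$ by small vectors $\sigma$ and $\bar\sigma$, respectively. Then convolve with $\omega_\eps(y)\eta_\eps(k)$, a product of nonnegative mollifiers of radius $\eps$. We mark the results by a subscript $\eps$. By \eqref{kinetic} and the product rule,
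\[
\partial_t(\chi_\eps\bar\chi_\eps)-\dv(\bar\chi_\eps q_\eps+\chi_\eps\bar q_\eps)-\partial_k(\bar\chi_\eps m_\eps+\chi_\eps\bar m_\eps)=B(Y_\eps,\bar Y_\eps).
\]
All products have compact support in $k$, since the unbarred factors vanish for large $k$ and the barred ones for large $-k$. We claim that, for $\phi\in C_c^\infty((0,T)\times\R^d)$,
\begin{equation}\label{identity}
\langle D_\theta,\phi\rangle=\lim_{\eps,\sigma,\bar\sigma\to0}\iint\phi\,\Big[\theta'(\bar\chi_\eps m_\eps+\chi_\eps\bar m_\eps)-\theta B(Y_\eps,\bar Y_\eps)\Big]dy\,dk .
\end{equation}
Indeed, the integral on the right equals
\[
\iint\theta\,\big[\chi_\eps\bar\chi_\eps\phi_t-(\bar\chi_\eps q_\eps+\chi_\eps\bar q_\eps)\cdot\nabla\phi\big]dy\,dk .
\]
The value of $\int\theta\bar\chi_\eps q_\eps\,dk$ at $y$ is an average, over small translates $y',y''$ of $y$, of
\[
-\one_{\Om}(y')\one_{\Om}(y'')\,z(y')\,G_\eps\big(u(y'),\bar u(y'')\big),
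\]
where $0\le G_\eps\le1$ and $G_\eps(s,r)\to\theta(s)\one_{\{s>r\}}$ locally uniformly on $\{s\ne r\}$. Translations are continuous in $L^1$, and $u\ne\bar u$ a.e. So this function converges in $L^1$ to $-\theta(u)z\one_{\Om\cap\{u>\bar u\}}$. In the same way,
\[
\int\theta\chi_\eps\bar q_\eps\,dk\to\theta(\bar u)\bar z\,\one_{\Om\cap\{u>\bar u\}},\qquad
\int\theta\chi_\eps\bar\chi_\eps\,dk\to-\one_{\Om\cap\{u>\bar u\}}\int_{\bar u}^u\theta\,dk .
\]
This proves \eqref{identity}.

\smallskip
\emph{Step 2: away from $\Gamma$.} Take $\theta=1$, $\sigma=\bar\sigma=0$, and $\phi\ge0$ supported away from $\Gamma$. For small $\eps$ and $y\in\supp\phi$, one of $Y_\eps,\bar Y_\eps$ lies in $\K$ and the other in $\C$. Hence $B(Y_\eps,\bar Y_\eps)\ge0$, and $D_1\le0$ away from $\Gamma$. In case (a), $D_1$ vanishes near $\Gamma$, so $D_1\le0$ everywhere.

\smallskip
\emph{Step 3: near $\Gamma$, in case (b).} Let $y_0\in\Gamma$ with $0<t_0<T$, and let $U,e$ be given by Assumption \ref{a3}. Shrinking $U$ to a ball in $\{0<t<T\}$, we find constants with $\psi<k_1<k_2<\bar\psi$ on $\Gamma\cap U$. Then
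\[
U\times(k_1,\infty)\subset O^+_\psi,\qquad U\times(-\infty,k_2)\subset O^-_{\bar\psi}.
\]
In particular $m$ and $\bar m$ are nonnegative Radon measures on $U\times(k_1,k_2)$. Let $\theta$ be nondecreasing from $0$ to $1$, with $\theta'$ compactly supported in $(k_1,k_2)$, and let $0\le\phi\in C_c^\infty(U)$.

Choose $\sigma=he$ and $\bar\sigma=0$. For small $h>0$, Assumption \ref{a3} shows that $\supp\phi\cap((\Om\cup\Gamma)+he)$ is a compact subset of $\Om$. Hence, if $\eps$ is small enough in terms of $h$, each $y\in\supp\phi$ has one of two properties: either $\chi_\eps(y,\cdot)$ and $Y_\eps(y,\cdot)$ vanish, or the closed ball of radius $\eps$ about $y$ lies in $\Om$.

At points of the second kind, $\bar Y_\eps(y,k)$ lies in its cone for every $k$, and $Y_\eps(y,k)$ lies in its cone for $k\in\supp\theta$. Thus, for all $y\in\supp\phi$,
\[
\theta B(Y_\eps,\bar Y_\eps)\ge0,\qquad\theta'\bar\chi_\eps m_\eps\le0,\qquad
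\theta'\chi_\eps\bar m_\eps\le\theta'\,(\one_{\Om}\bar m)_\eps .
\]
Letting $h,\eps\to0$ in \eqref{identity}, we get
\[
\langle D_\theta,\phi\rangle\le\int_{\Om\times\R}\phi\,\theta'\,d\bar m .
\]
Next use $1-\theta$ in place of $\theta$, with $\sigma=0$ and $\bar\sigma=he$. The same reasoning gives $(1-\theta)B\ge0$, $-\theta'\chi_\eps\bar m_\eps\le0$ and $-\theta'\bar\chi_\eps m_\eps\le\theta'(\one_{\Om}m)_\eps$. Therefore
\[
\langle D_{1-\theta},\phi\rangle\le\int_{\Om\times\R}\phi\,\theta'\,dm .
\]
Adding these bounds, we find that $D_1\le\mu$ in $U$, where $\mu$ is a Radon measure on $U$ with $\mu(\Gamma\cap U)=0$. So $D_1$ is a signed Radon measure in $U$ whose positive part gives no mass to $\Gamma$. By Step 2 its positive part gives no mass to $U\setminus\Gamma$ either. Hence $D_1\le0$ in $U$.

\smallskip
\emph{Step 4: the initial time.} In both cases $D_1\le0$ on $(0,T)\times\R^d$. So $H(t):=\int_{\Omega(t)}(u-\bar u)^+dx$ agrees a.e.\ with a nonincreasing function. Let $f\ge0$ be a weak-$*$ limit point, as $\tau\to0$, of $\frac1\tau\int_0^\tau\one_{\Om}(u-\bar u)^+dt$. Then $H(0+)=\int f\,dx$, and it remains to show that $f=0$.

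For rational $k$, let $V_k$ be the open set of those $x$ for which $(0,x,k)$ belongs to $O$ in case (a), and to $O^+_\psi\cap O^-_{\bar\psi}$ in case (b). Let $0\le\varphi\in C_c^\infty(V_k)$. By Lemma \ref{equiv}, for small $\tau$ we may use $\ell=k$, $\zeta=0$ and smooth approximations of $\phi=\varphi(x)(1-t/\tau)^+$ in both entropy inequalities. This gives
\[
\frac1\tau\int_0^\tau\!\!\int_{\Omega(t)}\big[(u-k)^++(\bar u-k)^-\big]\varphi\,dx\,dt
\le\int_{\Omega(0)}\big[(u_0-k)^++(\bar u_0-k)^-\big]\varphi\,dx+C\tau .
\]
Since $(u-\bar u)^+\le(u-k)^++(\bar u-k)^-$, we conclude that
\[
f\le\one_{\Omega(0)}\big[(u_0-k)^++(\bar u_0-k)^-\big]\quad\text{a.e. in }V_k .
\]
For $x\in\Omega(0)$ we can choose $k$ between $u_0(x)$ and $\bar u_0(x)$. Hence $f=0$ a.e.\ in $\bigcup_kV_k$. In case (b) this union is $\R^d$. In case (a) the remaining points satisfy $(0,x)\in\Gamma$, and $\one_{\Om}(u-\bar u)^+$ vanishes near them. So $f=0$.
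\end{proof}

\begin{remark}\label{young}
The proof is linear in the quantities $\chi$, $\chi z$ and $\chi(u-k)$ of each triple. It therefore applies when one of the pairs $(u,z)$, $(\bar u,\bar z)$ also depends measurably on a parameter $\alpha\in(0,1)$ and its functional is averaged over $\alpha$. One integrates in $\alpha$ throughout, and the conclusion holds for a.e.\ $(y,\alpha)$. This is the device of measure-valued solutions \cite{DP}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u,w_i,W_j$ be as in Proposition \ref{exist}, so that $u$ is an entropy solution. Let $w$ be any lower function and let $\delta>0$. Since $\Gamma$ is compact, we have $w\le\psi+\delta\le W_j+\delta$ a.e.\ outside a compact subset of $\Om$. Lemma \ref{equiv} and Proposition \ref{comp}(a) give $w\le W_j+\delta$ in $\Om$. Letting $j\to\infty$ and $\delta\to0$, we obtain $w\le u$. Comparing with $w_i-\delta$ instead, we obtain $u\le W$ for every upper function $W$.

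Any function with these two properties lies between $w_i$ and $W_i$, and hence equals $u$. In particular $u$ does not depend on the choices made in its construction. If $\psi\le\bar\psi$, we may choose ordered extensions, and \eqref{contr} follows from \eqref{pen1}. Adding constants to the data then gives \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The Perron solution has $Y^\pm\in\K$ on $O^\pm_\psi$, and every entropy solution has $Y^\pm\in\C$ there. Two applications of Proposition \ref{comp}(b) show that they agree.

Let $u_n$ be the Perron solutions in $\Om_n$, extended by $\psi$. For large $n$ we construct them on one torus, after modifying $\psi$ far from $\Om$. They are uniformly bounded, and their fields satisfy $|z_n|\le L$. By the proof of Proposition \ref{exist}, their functionals on the strip belong to $\K$ on the sets $P_n^\pm$ associated with $\Om_n$. Each compact subset of $P^\pm$ lies in $P^\pm_n$ for large $n$, and the extended initial data converge pointwise to $u_0$.

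A subsequence of $(u_n,z_n)$ generates a Young measure, which we represent as the law of a bounded measurable function $(v,z)(y,\alpha)$, $\alpha\in(0,1)$. After integration in $k$, the integrand of $\langle Y^\pm,\Phi\rangle$ is continuous in $(y,u,z)$. So the averaged functionals of $(v,z,u_0)$ belong to $\K$ on $P^\pm$.

By Assumption \ref{a3}, each line parallel to $e$ meets $\Gamma\cap U$ in a countable set, so $\Gamma$ is a null set. Hence $v=\psi$ a.e.\ in the cube outside $\Om$. As in Proposition \ref{exist}, the averaged functionals of the restriction of $v$ to $\Om$ belong to $\K$ on $O^\pm_\psi$. Proposition \ref{comp}(b) and Remark \ref{young} now give $v(y,\alpha)=u(y)$ a.e. Thus the subsequence converges to $u$ in $L^1(\Om)$. Since the argument applies to every subsequence, so does the whole sequence.
\end{proof}

We close by relating Definition \ref{entropy} to the formulations used in cylinders.

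\begin{remark}\label{interior}
Taking large constants for $\mp\ell$ shows that an entropy solution satisfies $u_t=\dv z$ in the interior of $\Om$. The distribution $\Pi:=\dv(uz)-\partial_t(u^2/2)$ is then the limit of $z_\eps\cdot\nabla u_\eps$ under mollification. Integrating $\mathcal E^+\ge0$ in $\kappa$ gives
\[
\Pi-\zeta\cdot Du-\xi\cdot z+\xi\cdot\zeta\ge0\qquad\text{for all }(\xi,\zeta)\in A,
\]
which is Minty's form of the relation $z\in A(Du)$. For the total variation flow, the choices $\xi=0$, $|\zeta|\le1$ show that $Du$ is a Radon measure with $|Du|\le\Pi$. Since $|z|\le1$, we get $\Pi=|Du|$. This is the spacetime form of the usual condition $(z,Du)=|Du|$; compare \cite{ACM,KS}.
\end{remark}

\begin{remark}\label{boundary}
Suppose that $\Gamma$, $u$ and $z$ are smooth near a point of $\Gamma$ with $0<t<T$ where $u>\psi$. Let $(\nu_t,\nu_x)$ be the outer normal. Concentrating $\phi$ on $\Gamma$, we find at that point
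\[
(u-k)\nu_t\ge(z-\zeta)\cdot\nu_x\qquad\text{for all }k\in(\psi,u)\text{ and all }\zeta\text{ in the range of }A .
\]
Letting $k\uparrow u$ shows that $z\cdot\nu_x$ is minimal over the range of $A$, which is the relaxed Dirichlet condition of \cite{ABCM}. Taking $\zeta=z$ gives a second condition, $\nu_t\ge0$. The case $u<\psi$ is symmetric. So the datum must be attained wherever the domain expands, and may be lost only where the boundary is at rest or moves inward.
\end{remark}

\begin{remark}\label{examples}
Consider the total variation flow with $d=1$, $T=1/2$, $u_0=2$ and $\psi=0$.

Let first $\Omega(t)=(-1-t,1+t)$. The function $2-\log(1+t)$, with $z=-x/(1+t)$, solves the equation and satisfies the relaxed Dirichlet condition. So does $(2-t)\one_{\{|x|<1\}}$, with $z=-\max\{-1,\min\{x,1\}\}$. Hence that condition does not give uniqueness.

Let now $\Omega(t)=(t-1,1-t)$. A variational solution in the style of \cite{LT,BDSS} is extended by zero and is required to satisfy
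\[
\int_0^\tau|Du|(\R)\,dt\le\int_0^\tau\Big(|Dv|(\R)+\int v_t(v-u)\,dx\Big)dt-\tfrac12\Big[\|v-u\|_2^2\Big]_0^\tau
\]
for all $\tau$ and all $v$ that vanish outside $\Om$ and have $v,v_t\in L^2$. For $u=\gamma(t)\one_{\Om}$ with $\gamma>0$, this reads
\[
\int_0^\tau2\gamma\,dt\le\int_0^\tau\Big(|Dv|(\R)+\gamma'\int v\,dx\Big)dt-\Big[(1-t)\gamma^2\Big]_0^\tau .
\]
Since $|\int v\,dx|\le(1-t)|Dv|(\R)$, both $\gamma=2$ and $\gamma=2+\log(1-t)$ satisfy it. Hence variational solutions are not unique either.
\end{remark}

\begin{remark}\label{slit}
Assumption \ref{a3} cannot be dropped from Theorem \ref{unique}. Let $u$ be an entropy solution with $\psi=0$ that does not vanish identically for $t>t_0$, where $0<t_0<T$. Then $u$ and $u\one_{\{t<t_0\}}$ are different entropy solutions in $\Om\setminus\{t=t_0\}$ with the same data. Theorem \ref{main} still applies in this set.
\end{remark}

\end{document}
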